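\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Torelli}{\mathcal{I}}
\newcommand{\ccmcg}[1]{\overline{\mcg_c(#1)}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\title[Multitwists do not generate]{An elementary proof that multitwists do not generate big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Domat, Fanoni and Hensel proved that the Torelli group of any infinite-type surface contains an element which is not a finite product of multitwists. We give an elementary proof by counting large twists with signs. It needs no hyperbolic graphs, projection complexes or pseudo-Anosov theory, and it treats all surfaces at once.
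\end{abstract}
\maketitle

\section{Introduction}
Dehn twists generate the pure mapping class group of every surface of finite type (see \cite[Chapter 4]{FM}). On a surface $S$ of infinite type they only generate the countable group $\mcg_c(S)$ of compactly supported classes. Its closure is uncountable, and by work of Patel and Vlamis \cite{PV} it is the whole pure mapping class group when $S$ has at most one nonplanar end.

One might hope to generate this closure by \emph{multitwists}, that is, by twisting about infinitely many disjoint curves at a time. Domat, Fanoni and Hensel \cite{DFH} showed that this fails. The purpose of this note is to give an elementary proof of their result.

\begin{thmintro}[\cite{DFH}]\label{thm:main}
For every surface $S$ of infinite type, the group generated by multitwists contains neither the Torelli group $\Torelli(S)$ nor $\ccmcg{S}$.
\end{thmintro}

The original proof, which is the only one we know of, obtains quasimorphisms from an action on a hyperbolic graph assembled from curve graphs by the projection complex construction \cite{BBF15}. It relies on the results of Bestvina, Bromberg and Fujiwara \cite{BBF16} on WWPD actions, chirality and stable commutator length in the Torelli group.

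Here we write the quasimorphisms down directly. Given a suitable curve $a$ and a mapping class $g$, we count with signs the curves in the orbit of $a$ about which $ga$ twists a lot relative to $a$. The properties of this count follow from a single inequality between twisting and intersection numbers (Lemma \ref{lem:ineq}), which we prove. We quote only basic facts about curves and annular covers, and the Birman exact sequence. The resulting element is
\[F=\prod_{n\geq 1}\left(\tau_{a_n}^{100}\tau_{b_n}\right)^n,\]
where $a_n$ and $b_n$ are separating curves meeting twice.

The outer frame of the argument is that of \cite{DFH} and of Domat \cite{Dom}: test an infinite product against quasimorphisms of uniformly bounded defect, attached to nondisplaceable pieces of the surface, after adding a puncture. The count is modelled on the quasimorphisms of Rolli \cite{Rol} and of Hull and Osin \cite{HO}, and Lemma \ref{lem:triangle} is an analogue of \cite[Lemma 3.9]{HO}. The idea of perturbing projections so that coarse equalities become exact is due to Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. We achieve this by a short induction (Lemma \ref{lem:classes}) in place of their forcing sequences.

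\section{Preliminaries}
Surfaces are connected and oriented. Throughout, $S$ is a surface without boundary and \emph{of infinite type}, meaning that $\pi_1(S)$ is not finitely generated. Its \emph{mapping class group} $\mcg(S)$ consists of the isotopy classes of orientation preserving homeomorphisms, and the \emph{Torelli group} $\Torelli(S)$ is the kernel of the action on $H_1(S;\mathbb Z)$. Mapping classes of a compact surface fix the boundary pointwise.

\emph{Curves} are simple, closed, essential and nonperipheral, and are taken up to isotopy. A \emph{multicurve} is a family of disjoint curves which is locally finite, so that each compact set meets only finitely many of them. We write $i(\cdot,\cdot)$ for the geometric intersection number and $\tau_c$ for the Dehn twist about $c$. Recall that $i(a,\tau_ba)=i(a,b)^2$ \cite[Proposition 3.2]{FM}. A \emph{multitwist} about a multicurve $\mu$ is a product $\prod_{c\in\mu}\tau_c^{n_c}$ with $n_c\in\mathbb Z$. Its inverse is again a multitwist.

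For $p\in S$, the \emph{Birman exact sequence} says that the kernel of the forgetful map $\mcg(S,p)\to\mcg(S)$ is the point-pushing subgroup. This subgroup is generated by pushes along simple loops, each of which is a product of two opposite twists. See \cite[Section 4.2]{FM}, and the appendix to \cite{Dom} for infinite type.

Let $\Sigma$ be a compact hyperbolic surface with geodesic boundary, and realize its curves as geodesics. The annular cover associated to a curve $c$ compactifies to a closed annulus. If $x$ is a multicurve intersecting $c$, let $\pi_c(x)$ be the set of lifts of $x$ that cross the core of this annulus. These are $i(c,x)$ disjoint arcs. Orient all arcs crossing the core towards the same boundary component, let $u\cdot v=-v\cdot u$ be their algebraic intersection number, and set
\[d_c(x,y)=1+\max\{|u\cdot v| : u\in\pi_c(x),\ v\in\pi_c(y)\}.\]
These definitions are natural under $\mcg(\Sigma)$, and $d_c(x,x)=1$. We use two elementary facts from \cite[Section 2.4]{MM}: for arcs $u,v,w$ as above and any curve $x$ intersecting $c$,
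\begin{gather}
|u\cdot v+v\cdot w-u\cdot w|\leq 1,\label{eq:additive}\\
d_c(x,\tau_c^nx)\geq |n|.\label{eq:twist}
\end{gather}
By \eqref{eq:additive}, $d_c$ satisfies the triangle inequality.

Finally, a real function $\varphi$ on a group is a \emph{quasimorphism of defect at most $\Delta$} if $|\varphi(gh)-\varphi(g)-\varphi(h)|\leq\Delta$ for all $g,h$.

\section{Proof of Theorem \ref{thm:main}}

We begin by choosing the curves that define $F$. Fix a point $p\in S$.

\begin{lemma}\label{lem:curves}
There is a locally finite sequence of disjoint compact four-holed spheres $P_n\subset S$, missing $p$, and there are separating curves $a_n,b_n$ of $S$ contained in $P_n$, such that $i(a_n,b_n)=2$ and $a_n$ separates $p$ from an end of $S$.
\end{lemma}

\begin{proof}
The surface $S$ is exhausted by compact subsurfaces $K$, other than discs, which contain $p$ in their interior and whose complementary components are noncompact with connected boundary. It suffices to find one such sphere outside the interior of any given $K$.

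Some complementary component $U$ of $K$ has infinite genus or infinitely many ends. Remove from $U$ two disjoint pieces $D_1,D_2$, each bounded by one circle: either two one-holed tori, or neighborhoods of two ends that miss a third end. In what remains, connect the three boundary circles by two disjoint arcs, and let $P$ be a regular neighborhood of the circles and the arcs. This is a four-holed sphere with four complementary components, none a disc: one containing $p$, the pieces $D_1$ and $D_2$, and a noncompact one $D_3$. So every curve in $P$ is a separating curve of $S$. Choose $a\subset P$ separating $p$ and $D_1$ from $D_2$ and $D_3$, and any $b\subset P$ with $i(a,b)=2$.
\end{proof}

From now until the proof of the theorem we work on a compact hyperbolic surface $\Sigma$ with geodesic boundary. Estimates like the next one are well known (see e.g.\ \cite{Wat}). Its proof is the classical commutator argument for overlapping axes in a tree.

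\begin{lemma}\label{lem:ineq}
If a curve $x$ and a multicurve $y$ both intersect a curve $c$, then
\[i(x,y)\geq (d_c(x,y)-4)\,i(c,y).\]
\end{lemma}

\begin{proof}
Put $d=d_c(x,y)$, $m=i(c,y)$ and $l=i(x,y)$. By \eqref{eq:additive}, some arc of $\pi_c(x)$ meets each of the $m$ arcs of $\pi_c(y)$ at least $d-2$ times. So in the universal cover there are crossing lifts $C$ of $c$ and $X$ of $x$ such that the number $N$ of lifts of $y$ crossing both is at least $(d-2)m$.

Lifts of $y$ are disjoint, and one which separates two of these $N$ lifts also crosses both $C$ and $X$. We can therefore list them as $Y_1,\dots,Y_N$ so that they are consecutive along $C$ and along $X$. Suitable generators $g,h$ of the stabilizers of $C,X$ in the deck group then satisfy $gY_j=Y_{j+m}$ and $hY_j=Y_{j+l}$ whenever the indices are in range. If $N\geq m+l+2$, then $(hg)^{-1}gh$ preserves both $Y_1$ and $Y_2$, so it is trivial. But $g$ and $h$ have different axes and cannot commute. Hence $(d-2)m\leq N\leq m+l+1\leq 2m+l$.
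\end{proof}

We will mostly use the lemma in the form
\begin{equation}\label{eq:key}
i(x,y)\leq i(c,y)\quad\Longrightarrow\quad d_c(x,y)\leq 5.
\end{equation}
For pairwise intersecting curves $x,y,z$, comparing $i(x,z)$ with $i(y,z)$ gives
\begin{equation}\label{eq:behrstock}
\min\{d_x(y,z),d_y(x,z)\}\leq 5,
\end{equation}
which is the annular case of Behrstock's inequality \cite{Beh}.

Fix a separating curve $a$ with a component of $\partial\Sigma$ on each side, and let $\Y$ be its $\mcg(\Sigma)$-orbit. \emph{Any two distinct curves in $\Y$ intersect} (compare \cite[Proposition 6.3]{PV}). Indeed, suppose that $ga$ is disjoint from $a$, and let $A$ be the side of $a$ not containing $ga$. As $A$ and $gA$ share a component of $\partial\Sigma$, we have $A\subset gA$. Since $\chi(A)=\chi(gA)$, the curves $a$ and $ga$ cobound an annulus.

We want to count the curves $c\in\Y$ for which $d_c(x,y)$ exceeds a threshold. Bounded errors could push many terms across the threshold, so we first group curves into classes. For $c\in\Y$, let $\Gamma_c$ be the graph with vertex set $\Y\ssm\{c\}$ in which distinct curves $x,y$ are adjacent if
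\[d_x(c,y)>20\quad\text{or}\quad d_y(c,x)>20.\]
Write $x\sim_cy$ if $x$ and $y$ lie in the same component of $\Gamma_c$.

\begin{lemma}\label{lem:classes}
If $x\sim_cy$, then $d_c(x,y)\leq 10$.
\end{lemma}

\begin{proof}
We show the following by induction on $n$: if $x_0,\dots,x_n$ is an embedded path in $\Gamma_c$, and $w\in\Y$ is a curve not on it with $i(w,c)\leq i(x_j,c)$ for all $j$, then $d_w(x_0,x_n)\leq 10$. The lemma is the case $w=c$.

Let $z=x_m$ minimize $i(\cdot,c)$ on the path. By symmetry and the triangle inequality, it is enough to show $d_w(z,x_n)\leq 5$. This is clear if $m=n$. Otherwise \eqref{eq:key} gives $d_{x_{m+1}}(z,c)\leq 5$, so adjacency forces $d_z(c,x_{m+1})>20$. Moreover $d_z(w,c)\leq 5$ by \eqref{eq:key}, and $d_z(x_{m+1},x_n)\leq 10$ by induction. Thus $d_z(w,x_n)>5$, and \eqref{eq:behrstock} gives $d_w(z,x_n)\leq 5$.
\end{proof}

Let $\Pi_c(x)$ be the union of the sets $\pi_c(x')$ over all $x'\sim_cx$. For $x,y\in\Y\ssm\{c\}$ define
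\[\eps_c(x,y)=\begin{cases}
1&\text{if $u\cdot v\geq 50$ for all $u\in\Pi_c(x)$ and $v\in\Pi_c(y)$,}\\
-1&\text{if $u\cdot v\leq -50$ for all $u\in\Pi_c(x)$ and $v\in\Pi_c(y)$,}\\
0&\text{otherwise,}
\end{cases}\]
and set $\eps_c(x,y)=0$ if $c\in\{x,y\}$. Then $\eps_c$ is antisymmetric and depends only on the $\sim_c$-classes of its arguments. By Lemma \ref{lem:classes} and \eqref{eq:additive}, changing $u$ within $\Pi_c(x)$, or $v$ within $\Pi_c(y)$, changes $u\cdot v$ by at most $10$. Hence
\begin{equation}\label{eq:threshold}
d_c(x,y)>70\quad\Longrightarrow\quad\eps_c(x,y)\neq 0\quad\Longrightarrow\quad d_c(x,y)>50.
\end{equation}
Our signed count is
\[q(x,y)=\sum_{c\in\Y}\eps_c(x,y).\]
To see that the sum is finite, suppose $\eps_c(x,y)\neq 0$. For any curve $z$ intersecting $c$, one of $d_c(x,z)$ and $d_c(y,z)$ exceeds $25$, so $i(c,z)<\max\{i(x,z),i(y,z)\}$ by \eqref{eq:key}. Letting $z$ range over a finite set of curves filling $\Sigma$ leaves finitely many possibilities for $c$. By construction, $q$ is antisymmetric and $\mcg(\Sigma)$-invariant.

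\begin{lemma}\label{lem:triangle}
For all $x,y,z\in\Y$ we have $|q(x,y)+q(y,z)+q(z,x)|\leq 12$.
\end{lemma}

\begin{proof}
Each $c\in\{x,y,z\}$ contributes at most $1$ in absolute value. Call any other $c\in\Y$ \emph{bad} if $\eps_c(x,y)+\eps_c(y,z)+\eps_c(z,x)\neq 0$. It suffices to show that there are at most three bad curves.

If $c$ is bad, no two of $x,y,z$ are $\sim_c$-equivalent. Also, one of their three mutual $d_c$-distances exceeds $50$, so two of them exceed $25$. By symmetry, it is enough to show that at most one bad curve $c$ has $d_c(x,y)>25$ and $d_c(x,z)>25$. Suppose that $c$ and $c'$ are two such curves, with $i(c,x)\leq i(c',x)$. Then $d_{c'}(c,x)\leq 5$ by \eqref{eq:key}, so $d_{c'}(c,y)>20$ and $d_{c'}(c,z)>20$. This means $y\sim_cc'\sim_cz$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:multitwist}
For every multitwist $\tau$ of $\Sigma$ there is $x\in\Y$ with $q(x,\tau x)=0$.
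\end{lemma}

\begin{proof}
Let $\tau$ be a multitwist about $\mu$, and choose $x\in\Y$ minimizing $i(x,\mu)$. If the minimum is zero, then $\tau x=x$. Otherwise, every $c\in\Y\ssm\{x,\tau x\}$ satisfies $0<i(\tau x,\mu)=i(x,\mu)\leq i(c,\mu)$. By \eqref{eq:key},
\[d_c(x,\tau x)\leq d_c(x,\mu)+d_c(\tau x,\mu)\leq 10,\]
so $\eps_c(x,\tau x)=0$.
\end{proof}

\begin{prop}\label{prop:quasimorphism}
The function $\varphi(g)=q(a,ga)$ is a quasimorphism on $\mcg(\Sigma)$ of defect at most $12$, and $|\varphi(\tau)|\leq 24$ for every multitwist $\tau$. If $i(a,b)=2$ and $f=\tau_a^{100}\tau_b$, then $|\varphi(f^n)|=n-1$ for all $n\geq 1$.
\end{prop}

\begin{proof}
The bound on the defect is Lemma \ref{lem:triangle} for the triple $a,ga,gha$. Given a multitwist $\tau$, take $x$ as in Lemma \ref{lem:multitwist}. Applying Lemma \ref{lem:triangle} twice shows that $\varphi(\tau)$ is within $24$ of $q(a,x)+q(x,\tau x)+q(\tau x,\tau a)=0$.

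Now let $x_j=f^ja$, so that $x_{-1}=\tau_b^{-1}a$, $x_1=\tau_a^{100}\tau_ba$ and $i(x_j,x_{j+1})=4$. Since $i(\tau_b^{\pm1}a,b)=i(a,b)$, \eqref{eq:key} gives $d_a(x_{-1},b)\leq 5$ and $d_a(x_1,\tau_a^{100}b)=d_a(\tau_ba,b)\leq 5$. By \eqref{eq:twist}, for every $j$,
\begin{equation}\label{eq:chain}
d_{x_j}(x_{j-1},x_{j+1})=d_a(x_{-1},x_1)\geq 90.
\end{equation}

Fix $c\in\Y$, and suppose that $i(x_{j-1},c)\leq i(x_j,c)$ for some $j$. Then $x_j\neq c$, and \eqref{eq:key} and \eqref{eq:chain} give $d_{x_j}(x_{j+1},c)\geq 85$. Hence $i(x_j,c)<i(x_{j+1},c)$ by \eqref{eq:key}, and $x_j\sim_cx_{j+1}$. This step can be iterated, and it works equally with the indices decreasing. So if $x_m$ minimizes $i(\cdot,c)$ among $x_0,\dots,x_n$, then $x_j\neq c$ for the other indices $j$ in this range, and
\[x_0\sim_c\dots\sim_cx_{m-1},\qquad x_{m+1}\sim_c\dots\sim_cx_n,\]
where either list may be empty. As $c$ was arbitrary, $x_0,\dots,x_n$ are distinct.

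If $c\neq x_m$, Lemma \ref{lem:ineq} gives $d_c(x_j,x_{j+1})\leq 8$ for $0\leq j<n$. With Lemma \ref{lem:classes} we get $d_c(x_0,x_n)\leq 10+8+8+10$, so $\eps_c(x_0,x_n)=0$. The curves $x_0$ and $x_n$ contribute zero by definition. Finally, if $c=x_m$ with $0<m<n$, then
\[\eps_c(x_0,x_n)=\eps_{x_m}(x_{m-1},x_{m+1})=\eps_a(x_{-1},x_1).\]
This value does not depend on $m$, and it is $\pm1$ by \eqref{eq:threshold} and \eqref{eq:chain}. Therefore $|q(x_0,x_n)|=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $P_n$, $a_n$ and $b_n$ from Lemma \ref{lem:curves}. Represent $f_n=\tau_{a_n}^{100}\tau_{b_n}$ by a homeomorphism supported in $P_n$, and let
\[F=\prod_{n\geq 1}f_n^{\,n}.\]
On any compact set, $F$ agrees with all sufficiently long partial products, and these are finite products of twists about separating curves. Hence $F\in\Torelli(S)\cap\ccmcg{S}$.

Suppose that $F$ is a finite product of multitwists of $S$. Realize each of them in a locally finite union of disjoint annuli missing $p$. By the Birman exact sequence, their product differs from $F$ in $\mcg(S,p)$ by finitely many Dehn twists. So on $S'=S\ssm\{p\}$, the map $F$ is isotopic to a product of multitwists $\sigma_k\cdots\sigma_1$.

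Fix $n$. Only finitely many annuli of $\sigma_1$ meet $a_n$, only finitely many annuli of $\sigma_2$ meet $\sigma_1(a_n)$, and so on. Discarding all the others, we obtain a product $g$ of $k$ multitwists about finite multicurves such that $g(a_n)$ is isotopic in $S'$ to $F(a_n)=f_n^{\,n}(a_n)$. Choose a compact $\pi_1$-injective subsurface $\Sigma\subset S'$ whose interior contains $P_n$, the remaining annuli and this isotopy of curves. Twists about curves peripheral in $\Sigma$ act trivially on its curves, so we discard them too.

Both sides of $a_n$ in $S'$ are noncompact, so each contains a component of $\partial\Sigma$. Thus Proposition \ref{prop:quasimorphism} applies to $\Sigma$ with $a=a_n$ and $b=b_n$. Since $\varphi(g)$ depends only on the curve $g(a_n)$,
\[n-1=|\varphi(f_n^{\,n})|=|\varphi(g)|\leq 24k+12k.\]
As $k$ does not depend on $n$, this is false for large $n$.
\end{proof}

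\end{document}
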